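\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The Square of an Unusual Continued Fraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\sigma=[1,2,1,4,1,2,1,8,\ldots]$ be the continued fraction whose
$i$'th term is $2^{\nu_2(i+1)}$. Badziahin and Shallit proved that the
irrationality measure of $\sigma^2$ is at least $8/3$. We show that it
equals $8/3$, and that their fractions are essentially the only
approximations of order greater than $2$. We then determine the
irrationality measure of the square of every continued fraction with
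terms $f(\nu_2(i+1))$ that has irrationality measure $2$ itself. The
values that occur fill exactly the interval $[2,4]$, and each of them
is attained with bounded partial quotients.
\end{abstract}

\section{Introduction}

The {\it irrationality measure} $\mu(\alpha)$ of an irrational number
$\alpha$ is the supremum of the real numbers $\mu$ such that
$$\left|\alpha-\frac pq\right|<\frac1{q^\mu}$$
holds for infinitely many fractions $p/q$. It can be read off from the
continued fraction $\alpha=[d_0,d_1,d_2,\ldots]$. If $p_n/q_n$ are the
convergents, then
\begin{equation}\label{mu}
\mu(\alpha)=2+\limsup_{n\to\infty}\frac{\log d_{n+1}}{\log q_n}.
\end{equation}
For the facts about continued fractions that we use, see \cite{HW}.

The expansion of $\alpha$ usually says little about that of $\alpha^2$.
Palindromes provide one link: a long palindromic prefix gives good
simultaneous approximations to $\alpha$ and $\alpha^2$. This was
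exploited by Roy \cite{Roy}, Bugeaud and Laurent \cite{BL}, and
Adamczewski and Bugeaud \cite{AB}. Symmetric continued fractions are
also closely tied to rapidly converging series \cite{Tamura,PS,Cohn},
and Hone and Varona \cite{HV} found the irrationality measures of some
Engel series whose expansions are explicit.

Let $\nu_2$ be the $2$-adic valuation. Given a function $f$ from
$\{0,1,2,\ldots\}$ to the positive integers, put
$$\sigma_f=[s_0,s_1,s_2,\ldots],\qquad s_i=f(\nu_2(i+1)).$$
For $f(n)=2^n$ we simply write $\sigma=[1,2,1,4,1,2,1,8,\ldots]$. Hanna
and Wilson noticed that
$$\sigma^2=[1,1,4,1,74,1,8457,1,186282390,1,1,1,2,1,430917181166219,
11,37,\ldots]$$
has some enormous partial quotients (sequences A100864 and A100865 in
\cite{OEIS}). Badziahin and Shallit \cite{BS} accounted for them by
proving that $\mu(\sigma^2)\ge 8/3$. They remarked that the same bound
holds for $\sigma_f^2$ if $f(0)=1$ and $f(n+1)=2f(n)$ infinitely often.
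As far as we know, this bound has been neither improved nor shown to be
sharp.

In this paper we prove the following.
\begin{itemize}
\item We have $\mu(\sigma^2)=8/3$, with a lower bound for
$|\sigma^2-p/q|$ that is optimal up to a power of $\log q$. The partial
quotients of Hanna and Wilson are given by a formula with bounded error
(Theorem~\ref{main}).
\item Apart from the fractions found in \cite{BS}, all approximations
satisfy $|\sigma^2-p/q|>q^{-2-o(1)}$ (Theorem~\ref{others}).
\item For every $f$ with $\mu(\sigma_f)=2$, and in particular whenever
$\log f(n)=o(2^n)$, there is an exact formula for $\mu(\sigma_f^2)$
(Theorem~\ref{general}). For strictly increasing $f$ in this class, the
measure is $8/3$ if $f(n+1)=2f(n)$ infinitely often, and at most $12/5$
otherwise (Corollary~\ref{incr}).
\item The values of $\mu(\sigma_f^2)$ on this class form the interval
$[2,4]$ (Theorem~\ref{spectrum}).
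\end{itemize}
The general formula comes from cutting the continued fraction of a
partial sum of a series in half repeatedly. This is in the spirit of
the folding lemma \cite{PS}, but we follow only the sizes of the
convergents, not their values.

We write $A\asymp B$ if $A=O(B)$ and $B=O(A)$. We use the estimates
\begin{equation}\label{approx}
\frac1{(d_{n+1}+2)q_n^2}<\left|\alpha-\frac{p_n}{q_n}\right|
<\frac1{d_{n+1}q_n^2},\qquad
\frac1{2q_nq_{n+1}}<\left|\alpha-\frac{p_n}{q_n}\right|
<\frac1{q_nq_{n+1}},
\end{equation}
Legendre's theorem that $|\alpha-p/q|<1/(2q^2)$ forces $p/q$ to be a
convergent, and the identity
$$M(d_0,\ldots,d_n):=
\begin{bmatrix}d_0&1\\1&0\end{bmatrix}\cdots
\begin{bmatrix}d_n&1\\1&0\end{bmatrix}
=\begin{bmatrix}p_n&p_{n-1}\\q_n&q_{n-1}\end{bmatrix}.$$

We also need a standard fact from the parametric geometry of numbers
(cf.\ \cite{SS}). For a fixed real $\xi>0$ and for $T\ge0$, define
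$$N_T(p,q)=\max\bigl(|p|e^{-T},\,|p\xi-q|e^T\bigr),\qquad
\Delta(T)=-\log\min_{(p,q)\in\mathbb Z^2\setminus\{0\}}N_T(p,q).$$

\begin{lemma}\label{geom}
\mbox{}
\begin{itemize}
\item[(a)] $\Delta(T)\ge0$ and $|\Delta(T)-\Delta(T')|\le|T-T'|$.
\item[(b)] Two integer points with $N_T<1/2$ are linearly dependent.
\item[(c)] If $\delta:=\limsup_{T\to\infty}\Delta(T)/T<1$, then $\xi$ is
irrational and $\mu(1/\xi)=\mu(\xi)=2/(1-\delta)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from Minkowski's theorem and the definition. In (b),
the determinant of the two points is an integer of absolute value less
than $1/2$.

If $\xi$ is rational, then $\Delta(T)\ge T-O(1)$, so in (c) it is
irrational. If $p\ge1$ and $|p\xi-q|\le p^{1-\mu}$, then
$\Delta(T)\ge(1-2/\mu)T$ at $T=\frac\mu2\log p$. Hence
$\mu(\xi)\le2/(1-\delta)$, which settles the case $\delta=0$. If
$0<\epsilon<\delta$, then for arbitrarily large $T$ there is an integer
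point with $0<p\le e^{(1-\epsilon)T}$ and
$|p\xi-q|\le e^{-(1+\epsilon)T}$. Hence $\mu(\xi)\ge2/(1-\epsilon)$.
Finally, $\mu(1/\xi)=\mu(\xi)$ by Eq.~\eqref{mu}.
\end{proof}

\section{Four sequences}\label{four}

Let $f$ be arbitrary and write $k_n=f(n)$. The words
$W(n)=(s_0,\ldots,s_{2^n-2})$, $n\ge1$, satisfy
$W(n+1)=(W(n),k_n,W(n))$. They are therefore palindromes of odd length,
and we can define $a_n,b_n,c_n,t_n$ for $n\ge1$ by
$$M(W(n))=\begin{bmatrix}a_n&b_n\\b_n&c_n\end{bmatrix},\qquad
t_n=k_na_n+2b_n .$$
Here $a_nc_n-b_n^2=-1$ and $(a_1,b_1,c_1)=(k_0,1,0)$. Multiplying out
$M(W(n))M(k_n)M(W(n))$ and using the determinant, we get
\begin{equation}\label{rec}
a_{n+1}=t_na_n,\qquad b_{n+1}=t_nb_n-1,\qquad c_{n+1}=t_nc_n+k_n .
\end{equation}
(Versions of the first two identities in characteristic $2$ appear in
\cite{HL}.) The table shows the case $f(n)=2^n$, where our
$a_n,b_n,c_n,t_n$ are the numbers $g_n,w_n,c_n,r_n$ of \cite{BS}.

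\begin{center}
\begin{tabular}{c|cccc}
$n$&$a_n$&$b_n$&$c_n$&$t_n$\\ \hline
1&1&1&0&4\\
2&4&3&2&22\\
3&88&65&48&834\\
4&73392&54209&40040&1282690\\
5&94139184480&69533342209&51358907616&3151520587778
\end{tabular}
\end{center}

Put $L_n=\log a_n$. Since $1\le b_n\le a_n$, we have $t_n\ge3$ and
\begin{equation}\label{growth}
\log k_n\le L_{n+1}-2L_n\le\log(k_n+2).
\end{equation}
In particular $L_n\ge2^{n-2}$ for $n\ge2$. The first index $i$ with
$\nu_2(i+1)=n$ is $2^n-1$, and the preceding convergent of $\sigma_f$
is $a_n/b_n$. So Eq.~\eqref{mu} shows that
\begin{equation}\label{hyp}
\mu(\sigma_f)=2\quad\Longleftrightarrow\quad\log k_n=o(L_n).
\end{equation}

From now on $\xi=\sigma_f^{-2}$. For $n\ge2$ both $a_n/b_n$ and
$b_n/c_n$ are convergents of $\sigma_f$, so $c_n/a_n\to\xi$. By
Eq.~\eqref{rec},
\begin{equation}\label{series}
0<\xi-\frac{c_m}{a_m}=\sum_{n\ge m}\frac{k_n}{a_{n+1}}
\le\sum_{n\ge m}\frac1{a_n^2}<\frac2{a_m^2}.
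\end{equation}

Everything below rests on the fact that $c_m$ has a small, explicit
residue modulo each factor $t_n$ of $a_m$. For $n\ge0$ define
$$S_n=\sum_{0\le j<n}\frac{k_j}{2^j},\qquad
y_n=2S_{n+1}-S_n=S_{n+1}+\frac{k_n}{2^n}.$$

\begin{proposition}\label{cong}
For $n\ge1$, the following congruences hold modulo $t_n$:
\begin{itemize}
\item[(a)] $t_{n+1}\equiv-2$ and $c_{n+1}\equiv k_n$;
\item[(b)] $t_m\equiv2$ and $c_m\equiv2^{m-1}(S_m-y_n)$ for $m\ge n+2$.
\end{itemize}
\end{proposition}

\begin{proof}
For $m>n$ we have $a_m\equiv0$, so $t_m\equiv2b_m$ and
$b_{m+1}\equiv2b_m^2-1$. As $b_{n+1}\equiv-1$, we get $b_m\equiv1$ for
$m\ge n+2$. This gives the claims about $t_m$. Next,
$c_{n+1}\equiv k_n$ and
$c_{n+2}\equiv k_{n+1}-2k_n=2^{n+1}(S_{n+2}-y_n)$. For $m\ge n+2$ we
have $c_{m+1}\equiv2c_m+k_m$, and (b) follows by induction.
\end{proof}

\section{Irrationality measure of $\sigma^2$}

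In this section $k_n=2^n$, so that $S_n=n$ and $y_n=n+2$. For $m\ge4$
let $G_m=\gcd(a_m,c_m)$, and let $P_m/Q_m$ be $a_m/c_m$ in lowest terms.
These are the approximations of \cite{BS}, where it is shown that
$2t_{m-2}\mid G_m$. We begin by finding $G_m$ exactly.

Every $t_n$ is even, so every $b_n$ is odd, and hence $t_n/2$ is odd
for $n\ge2$. By Proposition~\ref{cong}, these odd numbers are pairwise
coprime, and
$$a_m=2^m\prod_{n=2}^{m-1}\frac{t_n}2 .$$
The same proposition shows that $c_m$ is coprime to $t_{m-1}/2$, and
that $\gcd(c_m,t_n/2)=\gcd(m-n-2,t_n/2)$ for $2\le n\le m-2$. The
numbers $\gamma_m=c_m/2^{m-1}$ satisfy $\gamma_2=1$ and
$\gamma_{m+1}=(t_m/2)\gamma_m+1$. So they are integers, odd for even
$m$ and even for odd $m$. Altogether,
\begin{equation}\label{gcd}
G_m=4^{\lfloor(m-1)/2\rfloor}\,t_{m-2}\,D_m,\qquad\text{where}\quad
D_m=\prod_{n=2}^{m-3}\gcd\left(\frac{t_n}2,\,m-n-2\right).
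\end{equation}
The factors of $D_m$ are pairwise coprime and less than $m$. By
Hanson's bound \cite{Hanson} for the least common multiple,
$$D_m\le\operatorname{lcm}(1,\ldots,m)<3^m.$$
On the other hand, $D_m$ is unbounded, because $t_n/2$ divides it when
$m=n+2+t_n/2$.

Next we estimate the error. By Eq.~\eqref{series},
$$\xi-\frac{c_m}{a_m}=\frac{2^m}{a_{m+1}}+O(a_{m+1}^{-2})
=\frac{1+O(a_m^{-2})}{a_m^2(1+2^{1-m}b_m/a_m)}.$$
Since $b_m/a_m=1/\sigma+O(a_m^{-2})$ and
$\sigma^2=a_m/c_m+O(a_m^{-2})$, this gives
\begin{equation}\label{err}
\frac{P_m}{Q_m}-\sigma^2
=\sigma^2\,\frac{a_m}{c_m}\left(\xi-\frac{c_m}{a_m}\right)
=\frac{1+O(a_m^{-2})}{c_m^2(1+2^{1-m}/\sigma)}.
\end{equation}

The numbers $V_n=2^{n+1}a_n$ satisfy
$V_{n+1}=V_n^2(1+2^{1-n}b_n/a_n)$. Hence $2^{-n}\log V_n$ increases to
a limit $\log\Theta>0$, from which it differs by $O(4^{-n})$. Thus
$a_n\asymp2^{-n}\Theta^{2^n}$ and $t_n\asymp\Theta^{2^n}$. As
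$c_m\asymp a_m$, Eqs.~\eqref{gcd} and \eqref{err} give
$$Q_m\asymp\frac{\Theta^{3\cdot2^{m-2}}}{4^mD_m},\qquad
\left|\sigma^2-\frac{P_m}{Q_m}\right|\asymp
\frac{4^m}{\Theta^{8\cdot2^{m-2}}}.$$
It follows that $\log Q_m\asymp2^m$, that $Q_{m+1}=Q_m^{2+o(1)}$, and
that
\begin{equation}\label{order}
\left|\sigma^2-\frac{P_m}{Q_m}\right|\asymp
\frac1{Q_m^{8/3}(\log Q_m)^{10/3}D_m^{8/3}}.
\end{equation}
Since $2^{10/3}3^{8/3}<2^8$, the denominator here is
$O(Q_m^{8/3}(\log Q_m)^8)$.

In particular, $\sigma^2$ is irrational and $P_m/Q_m$ is one of its
convergents for large $m$. Let $A_m$ be the partial quotient that
follows it. By \eqref{approx}, $A_m$ differs by less than $2$ from
$Q_m^{-2}|\sigma^2-P_m/Q_m|^{-1}$. By Eq.~\eqref{err} and $G_m\le a_m$,
this quantity is $G_m^2(1+2^{1-m}/\sigma)+O(1)$.

It remains to consider the other fractions. By \eqref{approx} and
\eqref{order}, the convergent after $P_m/Q_m$ has denominator
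$Q_m^{5/3+o(1)}$. Let $p/q$ be a convergent with $Q_m<q<Q_{m+1}$. Then
$q\ge Q_m^{5/3+o(1)}$, so the next denominator is at most
$Q_{m+1}\le q^{6/5+o(1)}$. Hence $|\sigma^2-p/q|\ge q^{-11/5-o(1)}$.
Fractions that are not convergents are covered by Legendre's theorem.
We have proved the following result.

\begin{theorem}\label{main}
The irrationality measure of $\sigma^2$ is exactly $8/3$. There is a
constant $C>0$ such that
$$\left|\sigma^2-\frac pq\right|>\frac{C}{q^{8/3}(\log q)^8}$$
for all integers $p$ and $q\ge2$, and there is no such constant if
$(\log q)^8$ is replaced by $(\log q)^{10/3}$. Moreover, with $G_m$ as
in Eq.~\eqref{gcd},
$$A_m=G_m^2\left(1+\frac1{2^{m-1}\sigma}\right)+O(1).$$
\end{theorem}

Here are some values. The factor $D_m$ first matters at $m=8$, where it
equals $3$.

\begin{center}
\begin{tabular}{c|cc}
$m$&$G_m$&$A_m$\\ \hline
4&88&8457\\
5&13344&186282390\\
6&20523040&430917181166219\\
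7&201697317617792&41151315877490090952542206046
\end{tabular}
\end{center}

\section{Harmonic conjugates}

We return to an arbitrary $f$. The fractions $a_m/c_m$ need no longer be
the best approximations, so we must understand the convergents between
them. They turn out to be governed by a sequence of points on the
projective line.

For distinct $A,B\in\mathbb R\cup\{\infty\}$, let $y\mapsto h(A,B;y)$ be
the M\"obius involution whose two fixed points are $A$ and $B$.
Explicitly,
\begin{equation}\label{harm}
h(A,B;y)=\frac{2AB-(A+B)y}{A+B-2y},\qquad h(\infty,B;y)=2B-y.
\end{equation}
We also set $h(A,A;y)=A$. Applying one M\"obius map to $A$, $B$ and $y$
applies the same map to $h(A,B;y)$. Now define $x_0=\infty$,
$x_{2^n}=S_n$, and
\begin{equation}\label{xdef}
x_i=h(x_{i-2^j},\,x_{i+2^j};\,y_j),\qquad j=\nu_2(i).
\end{equation}
This determines $x_i$ for $2^n<i<2^{n+1}$ by downward induction on $j$.
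By the definition of $y_n$, Eq.~\eqref{xdef} also holds for $i=2^n$.

A {\it dyadic interval of level $j$} is an interval
$[2^jr,2^j(r+1)]$ with integers $j,r\ge0$. We call it {\it flat} if $x$
has the same value at its two ends, in which case $x$ is constant on
it. If $[u,v]$ is a non-flat dyadic interval of level $j+1$, then its
left half is flat exactly when $y_j=x_u$, and its right half is flat
exactly when $y_j=x_v$.

A {\it run} is a maximal interval $[u,v]$, with integers $1\le u\le v$,
such that $x_u=x_{u+1}=\cdots=x_v$. Since $S_n$ is strictly increasing,
a run contains at most one power of $2$. The {\it center} of a run is
its unique integer of largest $2$-adic valuation. Every power of $2$ is
a center. For a center $i$, put
$$R(i)=\sum_{\substack{0\le j<\nu_2(i)\\ y_j=x_i}}2^j .$$

\begin{lemma}\label{runs}
The run with center $i$ is $[i-R(i),i+R(i)]$, and $R(i)<i/2$. Its part
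to the right of $i$ is tiled by flat dyadic intervals of distinct
levels, each the left half of a non-flat one. The same holds to the
left of $i$, with right halves.
\end{lemma}

\begin{proof}
Let $n=\nu_2(i)$. The dyadic intervals $[i-2^n,i]$ and $[i,i+2^n]$ are
not flat, because $i$ is a center and $x_0\ne x_{2^n}$. Start from
$[i,i+2^n]$, and suppose we have reached a non-flat interval of level
$j+1$ whose left end is in the run. If $y_j=x_i$, then its left half is
flat, and we pass to the right half. Otherwise we pass to the left
half. In both cases the new interval is non-flat and has its left end
in the run. We finish at $[i+R(i),i+R(i)+1]$, and the skipped halves
form the required tiling. The left side is symmetric.

If $i\ne2^n$, then $i\ge3\cdot2^n>3R(i)$. If $i=2^n>1$, then
$y_{n-1}>S_n=x_i$, so $R(i)<2^{n-1}$. Finally, $R(1)=0$.
\end{proof}

\begin{example}\label{ruler}
For $f(n)=2^n$, the sequence $x_1,x_2,\ldots$ begins
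$$0,\ 1,\ 2,\ 2,\ 2,\ 3,\ 3,\ 3,\ 3,\ 3,\ \tfrac{10}3,\ 4,\ 4,\ \ldots$$
If $A<B$ and $y\notin(A,B)$, then $h(A,B;y)\in[A,B]$, as one sees from
$h(-1,1;y)=1/y$. Here $x_{2^n}=n$, and $y_j=j+2$ never lies in
$(n,n+1)$. So by induction on the bisections, $x$ is nondecreasing on
each $[2^n,2^{n+1}]$. If $R(i)>0$, then $x_i$ is an integer $n\ge2$, and
monotonicity forces the center $i$ to be $2^n$. Thus the runs of
positive length are exactly $[3\cdot2^{n-2},5\cdot2^{n-2}]$ for $n\ge2$.
\end{example}

For real $\tau\ge0$, let $\Phi(\tau)=\min(\tau-u,v-\tau)$ if $\tau$ lies
in a run $[u,v]$, and let $\Phi(\tau)=0$ otherwise. By
Lemma~\ref{runs},
$$\delta_f:=\limsup_{\tau\to\infty}\frac{\Phi(\tau)}\tau
=\limsup_{\substack{i\to\infty\\ i\text{ a center}}}\frac{R(i)}i
\le\frac12 .$$

\section{Irrationality measure of $\sigma_f^2$}

We now show that the function $\Delta$ attached to $\xi=\sigma_f^{-2}$
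is close to a rescaled copy of $\Phi$. Fix $m\ge2$ and put
$$\omega=\frac{L_m}{2^m},\qquad \eta=m+2+\max_{n<m}\log k_n .$$
All constants implied by $O$ in this section are absolute. By
\eqref{growth}, for $1\le j\le m$ the number
$$\omega2^j-L_j=\sum_{j\le n<m}2^{j-n-1}(L_{n+1}-2L_n)$$
lies in $[0,\eta]$. Since $\log t_j=L_{j+1}-L_j$, it follows that
\begin{equation}\label{size}
|L_j-\omega2^j|\le\eta,\qquad|\log t_j-\omega2^j|\le\eta
\qquad(1\le j<m).
\end{equation}

\begin{definition}
Let $[u,v]\subseteq[0,2^m]$ be a non-flat dyadic interval of level
$j\ge1$, with midpoint $w$. Put $z_{j-1}=x_w$, and $z_n=y_n$ for
$n<j-1$. A {\it frame of size $E\ge\eta$} for $[u,v]$ consists of two
linear forms $X,Y$ in $(p,q)$ with integer coefficients, and a M\"obius
map $\varphi$ with $\varphi(x_u)=\infty$ and $\varphi(x_v)=0$, such
that:
\begin{itemize}
\item[(F1)] for all $\tau\in[u,v]$, the functions $N_{\omega\tau}$ and
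$\max\bigl(|X|e^{-\omega(\tau-u)},|Y|e^{-\omega(v-\tau)}\bigr)$ are
within a factor $e^{2E}$ of each other;
\item[(F2)] for $1\le n<j$ there are integers $\alpha_n,\beta_n$, not
both zero and at most $e^E$ in absolute value, such that
$\alpha_n/\beta_n=\varphi(z_n)$ and $t_n$ divides both coefficients of
$\alpha_nX-\beta_nY$.
\end{itemize}
\end{definition}

\begin{lemma}\label{start}
The interval $[0,2^m]$ has a frame of size $\eta$.
\end{lemma}

\begin{proof}
Take $X=p$, $Y=c_mp-a_mq$, and $\varphi(z)=2^{m-1}(S_m-z)$. Let
$\alpha_n=\varphi(z_n)$ and $\beta_n=1$. Each $\alpha_n$ is an integer
of absolute value at most $2^m\max_{r<m}k_r\le e^\eta$, and
$\alpha_{m-1}=\varphi(S_{m-1})=k_{m-1}$. Proposition~\ref{cong} says
that $c_m\equiv\alpha_n\pmod{t_n}$. As $t_n\mid a_m$, this gives (F2).

For $0\le\tau\le2^m$ we have $e^{\omega\tau}\le a_m$. So by
Eq.~\eqref{series}, the quantity
$|Y|e^{-\omega(2^m-\tau)}=|pc_m/a_m-q|e^{\omega\tau}$ differs from
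$|p\xi-q|e^{\omega\tau}$ by at most $2|p|e^{-\omega\tau}$. This gives
(F1), even with the factor $3$.
\end{proof}

\begin{lemma}\label{halve}
Suppose that $[u,v]$ has level $j\ge2$ and a frame of size $E$.
\begin{itemize}
\item[(a)] Each non-flat half of $[u,v]$ has a frame of size $2E+1$.
\item[(b)] If the left half is flat, then
$\Delta(\omega\tau)+\omega\tau$ varies by $O(E)$ on it. If the right
half is flat, then $\Delta(\omega\tau)-\omega\tau$ varies by $O(E)$ on
it.
\end{itemize}
\end{lemma}

\begin{proof}
We treat the left half $[u,w]$. For the right half, exchange the two
ends, $X$ with $Y$, $\alpha_n$ with $\beta_n$, and $\varphi$ with
$1/\varphi$. Write $\alpha=\alpha_{j-1}$ and $\beta=\beta_{j-1}$. Since
$\varphi(x_w)=\alpha/\beta$, the left half is flat exactly when
$\beta=0$.

(a) Let $\beta\ne0$, and define
$$Y'=\frac{\beta Y-\alpha X}{t_{j-1}},\qquad
\varphi'=\frac{\beta\varphi-\alpha}2 .$$
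Then $Y'$ has integer coefficients, $\varphi'(x_u)=\infty$, and
$\varphi'(x_w)=0$. We claim that $X,Y',\varphi'$ is the required frame.

Let $\tau\in[u,w]$, and put
$$U=|X|e^{-\omega(\tau-u)},\quad V=|Y|e^{-\omega(v-\tau)},\quad
V'=|\beta Y-\alpha X|e^{-\omega(v-\tau)}.$$
As $v-\tau\ge\tau-u$ and $|\beta|\ge1$, we have $V'\le e^E(U+V)$ and
$V\le V'+e^EU$. So $\max(U,V)$ and $\max(U,V')$ are within a factor
$2e^E$. By \eqref{size}, $V'$ is within a factor $e^\eta$ of
$|Y'|e^{-\omega(w-\tau)}$. Hence (F1) holds with the factor
$2e^{3E+\eta}\le e^{2(2E+1)}$.

For $1\le n\le j-2$, the number $t_n$ divides the form
$$\beta(\alpha_nX-\beta_nY)
=(\beta\alpha_n-\alpha\beta_n)X-\beta_nt_{j-1}Y'.$$
By Proposition~\ref{cong}, $t_{j-1}\equiv\pm2\pmod{t_n}$, with the minus
sign for $n=j-2$ and the plus sign otherwise. So we take
$\alpha_n'=\beta\alpha_n-\alpha\beta_n$ and $\beta_n'=\pm2\beta_n$.
These are not both zero, they are at most $2e^{2E}\le e^{2E+1}$ in
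absolute value, and $\alpha_n'/\beta_n'=\pm\varphi'(y_n)$. For $n<j-2$
this is what (F2) asks. For $n=j-2$ we have
$$-\varphi'(y_{j-2})=h(\infty,0;\varphi'(y_{j-2}))
=\varphi'\bigl(h(x_u,x_w;y_{j-2})\bigr)=\varphi'(x_{(u+w)/2})$$
by Eq.~\eqref{xdef}, again as required.

(b) Let $\beta=0$. Then $\alpha\neq0$ and $t_{j-1}\mid\alpha X$. At an
integer point with $X\ne0$ we thus have $|X|\ge t_{j-1}e^{-E}$, and so
$N_{\omega\tau}\ge e^{\omega(w-\tau)-4E}$ by (F1) and \eqref{size}. If
$\omega(w-\tau)>4E$, this exceeds $1$, and by Lemma~\ref{geom}~(a) the
minimum of $N_{\omega\tau}$ is attained on the line $X=0$. Let $Y_0$ be
the least value of $|Y|$ at the nonzero integer points of this line.
For these $\tau$, (F1) gives
$$|\Delta(\omega\tau)-\omega(v-\tau)+\log Y_0|\le2E.$$
The remaining $\tau\in[u,w]$ satisfy $\omega(w-\tau)\le4E$, and are
covered by the Lipschitz bound in Lemma~\ref{geom}~(a).
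\end{proof}

\begin{proposition}\label{shape}
For integers $1\le l<m$ and real $0\le\tau\le2^{m-1}$, we have
$$\Delta(\omega\tau)=\omega\Phi(\tau)+O(2^l\eta+2^{-l}L_m).$$
\end{proposition}

\begin{proof}
A dyadic interval that contains a non-flat one is non-flat. So by
Lemmas~\ref{start} and \ref{halve}~(a), every non-flat dyadic interval
of level $j\ge1$ in $[0,2^m]$ has a frame of size
$E_j=2^{m-j}(\eta+1)-1$.

First let $\tau$ be any point of a non-flat interval of level $0$ in
$[0,2^m]$. Then $\Phi(\tau)=0$, and $\tau$ lies in a non-flat interval
of level $m-l$. For a frame of the latter, (F1) shows that $X$ and $Y$
do not both vanish at a nonzero integer point, so
$\max(|X|,|Y|)\ge1$ there. Using (F1) again,
\begin{equation}\label{zero}
0\le\Delta(\omega\tau)\le2E_{m-l}+\omega2^{m-l}
=O(2^l\eta+2^{-l}L_m).
\end{equation}

Any other $\tau\le2^{m-1}$ lies in a run $[u,v]$, with center $i$ say.
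Here $v<2^m$, because a run cannot contain both $2^{m-1}$ and $2^m$.
Suppose that $\tau\ge i$, the other case being symmetric. Consider the
function $\Delta(\omega\tau)+\omega\tau$ on the tiling of $[i,v]$ from
Lemma~\ref{runs}. On a tile of level $j\ge m-l$ it varies by
$O(2^{m-j}\eta)$, by Lemma~\ref{halve}~(b). The levels are distinct, so
these tiles contribute $O(2^l\eta)$ in all. The other tiles have total
length less than $2^{m-l}$, so they contribute $O(2^{-l}L_m)$ by
Lemma~\ref{geom}~(a). Therefore
$$\Delta(\omega\tau)=\Delta(\omega v)+\omega(v-\tau)
+O(2^l\eta+2^{-l}L_m).$$
Now $v-\tau=\Phi(\tau)$, and \eqref{zero} applies at $v$ since
$[v,v+1]$ is not flat.
\end{proof}

Assume now that $\mu(\sigma_f)=2$, and let $m\to\infty$. By \eqref{hyp}
and \eqref{growth}, we have $\eta=o(L_m)$ and $L_{m+1}/L_m\to2$. As $l$
can be fixed arbitrarily large, Proposition~\ref{shape} gives
$$\frac{\Delta(\omega\tau)}{\omega\tau}-\frac{\Phi(\tau)}\tau\to0
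\qquad\text{uniformly for }2^{m-3}\le\tau\le2^{m-1}.$$
These ranges of $\tau$ cover all large real numbers, and so do the
corresponding ranges $[L_m/8,L_m/2]$ of $\omega\tau$. Hence
$\limsup\Delta(T)/T=\delta_f$. A run $[u,v]$ with center $i$ satisfies
$1+v/u=2/(1-R(i)/i)$, so Lemma~\ref{geom}~(c) yields our general
result.

\begin{theorem}\label{general}
If $\mu(\sigma_f)=2$, then $\sigma_f^2$ is irrational and
$$\mu(\sigma_f^2)=\frac2{1-\delta_f}=1+\limsup_{u\to\infty}\frac vu,$$
where $[u,v]$ ranges over the runs of the sequence \eqref{xdef}. In
particular, $\mu(\sigma_f^2)\le4$.
\end{theorem}

For $\sigma$, Example~\ref{ruler} gives $1+5/3=8/3$ once more.

\section{Some consequences}

We first show that the partial quotients $A_m$ are the only very large
ones in $\sigma^2$.

\begin{theorem}\label{others}
There is a constant $C$ such that every fraction $p/q$ with $q\ge3$
that is not equal to any $P_n/Q_n$ satisfies
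$$\left|\sigma^2-\frac pq\right|>
\frac1{q^2\exp\bigl(C\sqrt{\log q\,\log\log q}\,\bigr)}.$$
\end{theorem}

\begin{proof}
We may assume that $q$ is large and $1<p/q<2$. Put
$\rho=C_0\sqrt{\log p\,\log\log p}$, where $C_0$ is a large constant. It
suffices to show that $|p\xi-q|\le e^{-2\rho}/p$ forces $p/q=P_n/Q_n$
for some $n$.

With $T=\log p+\rho$, this inequality gives $N_T(p,q)\le e^{-\rho}$, so
$\Delta(T)\ge\rho$. Let $m$ be least with $T\le L_m/2$. Then
$L_m\asymp2^m\asymp\log p$ and $\eta=O(m)$. Proposition~\ref{shape},
with $2^l\asymp\sqrt{2^m/m}$, gives
$$\omega\Phi(T/\omega)\ge\rho-O(\sqrt{m2^m}\,)\ge\rho/2 .$$
By Example~\ref{ruler}, there is an $n$ with
$$3\cdot2^{n-2}\omega+\rho/2\le T\le5\cdot2^{n-2}\omega-\rho/2 .$$
Here $n<m$, and $n\ge4$ as $p$ is large. By Eq.~\eqref{gcd}, the point
$(a_n,c_n)/t_{n-2}$ is integral. By \eqref{size} and \eqref{series},
$$\frac{a_n}{t_{n-2}}\le e^{3\cdot2^{n-2}\omega+2\eta},\qquad
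\frac{|a_n\xi-c_n|}{t_{n-2}}\le2e^{-5\cdot2^{n-2}\omega+2\eta}.$$
So $N_T\le2e^{2\eta-\rho/2}<1/2$ at this point, and
Lemma~\ref{geom}~(b) gives $p/q=a_n/c_n$.
\end{proof}

Next we obtain a converse to the remark of Badziahin and Shallit quoted
in the introduction.

\begin{corollary}\label{incr}
Let $f$ be strictly increasing, with $\mu(\sigma_f)=2$. If
$f(n+1)=2f(n)$ infinitely often, then $\mu(\sigma_f^2)=8/3$. Otherwise
$\mu(\sigma_f^2)\le12/5$.
\end{corollary}

\begin{proof}
Since $y_{j+1}-y_j=(k_{j+1}-k_j)/2^j$, the $y_j$ are distinct. So a
nonzero $R(i)$ is a single power $2^j$, and $i/R(i)$ is an even integer
greater than $2$. It equals $4$ exactly when $i=2^{j+2}$ and
$y_j=S_{j+2}$, and the last equation means $k_{j+1}=2k_j$. Thus
$\delta_f=1/4$ in the first case and $\delta_f\le1/6$ in the second.
\end{proof}

\begin{example}
Let $f(n)=1$ for even $n$ and $f(n)=2$ for odd $n$, so that
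$\sigma_f=[1,2,1,1,1,2,1,2,\ldots]$ is the period-doubling continued
fraction. As $y_j\ne y_{j+1}$, we have $R(i)<\frac23\cdot2^{\nu_2(i)}$.
So $R(i)/i<2/9$ unless $i$ is a power of $2$. For $j<n$, the equation
$y_j=S_n$ reads $k_j=\sum_{j<r<n}2^{j-r}k_r$, and this holds exactly
when $j$ is even and $n=j+2$. Hence $\delta_f=1/4$ and
$\mu(\sigma_f^2)=8/3$.
\end{example}

The next result shows that the base $2$ in $\sigma$ is exceptional. It
applies to $f(n)=\lambda^n$ for every integer $\lambda\ge3$, and also to
$[1,2,1,3,1,2,1,4,\ldots]$, where $f(n)=n+1$.

\begin{corollary}
If $f(n+1)/f(n)$ tends to a positive integer $\lambda\ne2$, then
$\mu(\sigma_f^2)=2$.
\end{corollary}

\begin{proof}
We first show that for $f(n)=\lambda^n$ no dyadic interval is flat. Let
$p$ be an odd prime, and let $\mathbb Z_{(p)}$ be the ring of rationals
with denominator prime to $p$. If $A,B\in\mathbb Z_{(p)}$ and
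$1/y\in p\mathbb Z_{(p)}$, then
$$h(A,B;y)=\frac{A+B-2AB/y}{2-(A+B)/y}\in\mathbb Z_{(p)}.$$
Put $z=\lambda/2$ and fix $n$. The map $\psi(x)=((z-1)x+1)/z^n$
satisfies
$$\psi(S_n)=1,\qquad\psi(S_{n+1})=z,\qquad\psi(y_j)=(\lambda-1)z^{j-n}.$$
If $\lambda$ has an odd prime factor, call it $p$ and put $\chi=\psi$.
Otherwise some odd prime $p$ divides $\lambda-1$, and we put
$\chi=1/\psi$. In both cases $\chi(S_n)$ and $\chi(S_{n+1})$ lie in
$\mathbb Z_{(p)}$, while $\chi(y_j)$ does not for any $j<n$. By
induction, $\chi(x_i)\in\mathbb Z_{(p)}$ for $2^n\le i\le2^{n+1}$. So
$R(i)=0$ for every center $i$ with $2^n\le i<2^{n+1}$, which proves the
claim.

Now let $f$ be as in the statement, so that $\mu(\sigma_f)=2$ by
\eqref{hyp}. The definition of $x$ makes sense for any positive real
function. The sequence attached to $n\mapsto f(n+j)/f(j)$ is an affine
image of $(x_{2^ji})_{i\ge0}$. Since $h$ is continuous where $A\ne B$,
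this sequence converges termwise, as $j\to\infty$, to the one attached
to $\lambda^n$. So for fixed $N$ and large $j$, none of the intervals
$[2^jr,2^j(r+1)]$ with $r\le N$ is flat. A run $[u,v]$ with
$2^{j-1}N<u\le2^jN$ then has $v<u+2^{j+1}$, and hence $v/u<1+4/N$. As
$N$ is arbitrary, Theorem~\ref{general} gives the result.
\end{proof}

Finally, we find all the values that occur in Theorem~\ref{general}.

\begin{theorem}\label{spectrum}
The set of values of $\mu(\sigma_f^2)$, over all $f$ with
$\mu(\sigma_f)=2$, is the interval $[2,4]$. Each value is attained by a
bounded $f$.
\end{theorem}

\begin{proof}
The constant function $f=1$ gives the value $2$. So we must realize
each $\delta\in(0,1/2]$ as $\delta_f$ with $f$ bounded. Write
$\delta=\sum_{r\ge1}\epsilon_r2^{-r}$, with $\epsilon_r\in\{0,1\}$ and
$\epsilon_1=0$. Fix $l$ with $2^{1-l}\le\delta$, and put $K=2^{l+1}+4$.
For $j\ge0$ let $m(j)$ be the least square greater than $j$, and call
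$j$ {\it marked} if $\epsilon_{m(j)-j}=1$. We look for
$k_0,k_1,\ldots\in\{1,\ldots,K\}$ such that for every $j$, with
$m=m(j)$:
\begin{itemize}
\item[(i)] $2^{j-1}(S_m-S_j)$ is an integer;
\item[(ii)] $y_j=S_m$ if and only if $j$ is marked;
\item[(iii)] if $j$ is unmarked, then $x_i\ne y_j$ whenever
$0<i\le2^{j+l}$ and $\nu_2(i)>j$;
\item[(iv)] if $j$ is unmarked, then $x_i\ne S_m$ whenever
$0<i\le2^{j+l}$, $\nu_2(i)=j$, and $x_{i-2^j}\ne x_{i+2^j}$.
\end{itemize}
These conditions are unchanged when all the points are translated by
the same amount. So the conditions at $j$ involve only finitely many
$k_n$, all with $n\ge j$. By compactness, it is enough to satisfy them
for $j<N^2$, for each $N$. We put $k_n=1$ for $n\ge N^2$ and choose the
other terms in decreasing order of index.

To choose $k_j$, translate so that $S_{j+1}$ stays fixed. Then $S_m$ and
the $x_i$ with $2^{j+1}\mid i$ do not depend on $k_j$. The number
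$$\theta=2^j(S_m-S_{j+1})=\sum_{j<n<m}2^{j-n}k_n$$
is $0$ if $j=m-1$. Otherwise it is a positive integer less than $K$, by
(i) at $j+1$. Condition (i) says that $k_j\equiv\theta\pmod2$, and
$y_j=S_m$ says that $k_j=\theta$. If $j$ is marked, then $j\le m-2$, and
we take $k_j=\theta$. If $j$ is unmarked, then (ii), (iii) and (iv)
exclude at most $1$, $2^{l-1}$ and $2^{l-1}$ values respectively,
because $h(A,B;\cdot)$ is injective for $A\ne B$. There are $2^l+2$
candidates of the right parity, so a choice is possible.

By (ii), $R(2^m)/2^m\to\delta$ as $m$ runs through the squares. Hence
$\delta_f\ge\delta$. Conversely, let $i$ be a center with
$R(i)>\delta i$, and let $2^j$ be the largest term of $R(i)$. Then
$2^{j+1}>2^{1-l}i$, so $i<2^{j+l}$. By (iii), $j$ is marked, and so
$x_i=y_j=S_m$ with $m=m(j)$.

We claim that $i\ge2^m$. If not, then $n=\nu_2(i)$ satisfies $j<n<m$,
and $m(n)=m$. Since $i$ is a center, the points $x_{i\pm2^n}$ differ
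from $x_i$, and hence from each other. By (iv), $n$ is marked, so
$y_n=S_m=x_i$. By Eq.~\eqref{xdef}, $x_i$ is then a third fixed point of
the involution $h(x_{i-2^n},x_{i+2^n};\cdot)$, which is impossible.

As $y_n>S_m$ for all $n\ge m$, we have $R(i)\le R(2^m)$, and therefore
$R(i)/i\le R(2^m)/2^m$. Since $i<2^{m+l}$, the square $m$ tends to
infinity with $i$. Thus $\delta_f\le\delta$.
\end{proof}

\section{Additional remarks}

The hypothesis of Theorem~\ref{general} cannot simply be omitted.
Squaring approximations shows that $\mu(\alpha^2)\ge\mu(\alpha)/2$, and
by Eq.~\eqref{mu} we have $\mu(\sigma_f)=\infty$ if $f$ grows fast
enough.

We have not found the best power of the logarithm in
Theorem~\ref{main}. By \eqref{order}, the exponent $8$ can be replaced
by $10/3+\epsilon$ for every $\epsilon>0$ if and only if
$\log D_m=o(m)$. We expect this to be true, but cannot prove it.

\end{document}
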